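\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}{Property}

\newcommand{\up}{\mathord{\uparrow}}

\begin{document}
\title{A Short Proof of the Structure Theorem for Join-Irreducibles in Free Heyting Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of O'Connor's description of the join-irreducible elements of the free Heyting algebra on $n\geq 2$ generators. It rests on two explicit formulas and involves no counting in the universal Kripke model.
\end{abstract}

\section{Introduction}

The propositional formulas in the variables $V_n=\{x_1,\ldots,x_n\}$, taken up to intuitionistic equivalence and ordered by entailment, form the free Heyting algebra $H_n$. Its classical counterpart is finite, but already $H_1$ is infinite; Nishimura~\cite{nishimura} lists its elements. For $n\geq 2$ the basic tool is Bellissima's representation~\cite{bellissima} of $H_n$ by sets of nodes of one Kripke model, of which Darni\`ere and Junker~\cite{darniere} give a concise account. Elageili and Truss~\cite{elageili} describe the well-founded initial segment of $H_n$ and classify the initial sublattices of $H_2$ isomorphic to $H_1$.

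By a theorem of Urquhart~\cite{urq}, each element of $H_n$ is a finite join of join-irreducibles, so the poset $J_n$ of join-irreducibles determines $H_n$. (We do not count $\bot$ as join-irreducible.) O'Connor~\cite{oconnor} divided $J_n$ into three layers and showed that the middle one is an infinite antichain and that the top one is, up to endpoints, a Fra\"iss\'e limit. His thesis~\cite{thesis} derives a characterization of free Heyting algebras from a representation of formulas by tree automata. We know the thesis only from its abstract, and our comparisons are with~\cite{oconnor}.

Here we prove the full theorem of~\cite{oconnor} by a shorter route. Several ideas come from that paper and are proved again below: the use of subformula types, the ladder shape of the elements of the middle layer, the reduction to one-point extensions, and the use of an implication to define the new point. Two changes account for the simplification.

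First, both of our constructions take place inside a given join-irreducible $u$ and have the form $u\wedge(a\rightarrow b)$. Below a suitable node of $u$, which we call an anchor, a node of $u$ is determined by its successors. Valuations then drop out of the argument, and the inductions over the levels of the model in \cite[Proposition~14, Lemmas~20 and~22]{oconnor} are not needed.

Second, we run a ladder through \emph{any prescribed node} of an infinite join-irreducible. This puts infinitely many elements of the middle layer under each element of the top layer, and two of them leave enough room for any one-point extension. The estimates on the sizes of levels \cite[Lemma~15, Corollary~17]{oconnor} disappear, and the three cases of \cite[Proposition~21]{oconnor} become one.

About $H_n$ we assume only the properties of Bellissima's model listed in Section~\ref{notation} and the fact that $H_1$ is infinite.

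\section{The Main Theorem}

The notions in this section are those of~\cite{oconnor}.

\begin{definition}[Quasisemilattices]
A \emph{bounded quasisemilattice}, or \emph{bqsl}, is a poset with a least element $\bot$ in which each pair of elements has finitely many maximal lower bounds, and each lower bound of the pair lies under one of these. An \emph{embedding} of bqsls is an order-embedding that preserves $\bot$ and maps the maximal lower bounds of each pair onto those of the image pair.

A \emph{sub-bqsl} is a subset containing $\bot$ and all maximal lower bounds of pairs of its elements. A bqsl is \emph{locally finite} if each finite subset lies in a finite sub-bqsl. It is \emph{homogeneous} if each isomorphism between finite sub-bqsls extends to an automorphism, and \emph{universal} if each countable locally finite bqsl embeds in it.
\end{definition}

Write $Q$ for the countable locally finite bqsl that is universal and homogeneous. The usual back-and-forth argument shows that it is unique up to isomorphism, and our proof will also show that it exists. The poset $Q'$ is obtained from $Q$ by deleting $\bot$ and adjoining a new greatest element.

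\begin{definition}[$J_{1,n}$, $J_{2,n}$, $J_{3,n}$]
The layer $J_{1,n}$ consists of the members of $J_n$ with only finitely many elements below them. The minimal members of $J_n-J_{1,n}$ form $J_{2,n}$, and the remaining members of $J_n$ form $J_{3,n}$.
\end{definition}

\begin{theorem}[O'Connor]
Let $n\geq 2$.
\begin{enumerate}
\item $J_{2,n}$ is an antichain of cardinality $\aleph_0$.
\item $J_{3,n}\cong Q'$.
\item For $i=2,3$, each member of $J_{i,n}$ lies above a member of $J_{i-1,n}$.
\item If $j<i$, no member of $J_{i,n}$ lies below a member of $J_{j,n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is in Proposition~\ref{j2}, and part 2 is Proposition~\ref{j3}. Part 3 follows from Proposition~\ref{j1} when $i=2$ and from Proposition~\ref{j2} when $i=3$. Part 4 holds because, by their definitions, $J_{1,n}$ and $J_{1,n}\cup J_{2,n}$ are downward closed in $J_n$.
\end{proof}

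\section{Terminology, Notation, and Bellissima's Construction}\label{notation}

Fix $n\geq 2$. In our Kripke models forcing persists upward, and an \emph{upset} is an upward closed set of nodes. The nodes forcing a formula $\phi$ form the upset $k(\phi)$. For a node $\alpha$, let $w(\alpha)$ be the set of variables it forces, and put
\[
\up\alpha=\{\beta\mid\beta\geq\alpha\},\qquad
\alpha^+=\{\beta\mid\beta>\alpha\},\qquad
N(\alpha)=\{\beta\mid\beta\not\leq\alpha\}.
\]
A set of the form $\up\alpha$ is a \emph{cone}.

Bellissima~\cite{bellissima} constructs a Kripke model $K_n$ over $V_n$ with the following properties; see also \cite[Section~3]{darniere}. The first merely records how the model is built.

\begin{property}\label{nodes}
Every cone is finite. Let $S$ be a finite upset, and let $U\subseteq V_n$ be a set of variables forced throughout $S$. If $S=\up\beta$ and $U=w(\beta)$ for some $\beta$, then no node $\alpha$ has $\alpha^+=S$ and $w(\alpha)=U$. Otherwise exactly one does.
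\end{property}

\begin{property}\label{complete}
A formula $\phi$ over $V_n$ entails a formula $\psi$ over $V_n$ exactly when $k(\phi)\subseteq k(\psi)$.
\end{property}

\begin{property}\label{definable}
All the sets $\up\alpha$ and $N(\alpha)$ have the form $k(\phi)$.
\end{property}

Using Property~\ref{complete}, we identify $H_n$ with the family of sets $k(\phi)$, ordered by inclusion. Then $\bot=\emptyset$ and $\top=K_n$, meets and joins are intersections and unions, and $a\rightarrow b$ is the largest upset whose intersection with $a$ is contained in $b$. By Property~\ref{definable}, every finite upset belongs to $H_n$. Since cones are finite, every nonempty set of nodes has a maximal element.

By distributivity, a join-irreducible contained in a finite union of members of $H_n$ is contained in one of them. We refer to this as \emph{primeness}.

\section{$J_{1,n}$}

\begin{proposition}[Essentially in \cite{bellissima}]\label{j1}
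The members of $J_{1,n}$ are the cones, and these are exactly the finite join-irreducibles. Every nonempty member of $H_n$ contains one.
\end{proposition}
\begin{proof}
The cone $\up\alpha$ is join-irreducible, since it is contained in any upset to which $\alpha$ belongs. Being finite, it is in $J_{1,n}$. Every upset is the union of the cones of its nodes. So a finite join-irreducible is a cone, while an infinite one has infinitely many cones below it.
\end{proof}

Thus $J_{2,n}$ consists of the minimal infinite join-irreducibles, and a join-irreducible is in $J_{3,n}$ exactly when it properly contains an infinite one.

\section{Join-Irreducibles}

\begin{definition}[Anchors]
Let $u\in H_n$. A node $\gamma\in u$ is an \emph{anchor} of $u$ if the following holds for every finite upset $S$ with $\gamma\in S\subseteq u$: if $S$ is a cone, no $\alpha\in u$ has $\alpha^+=S$, and otherwise exactly one $\alpha\in u$ does.
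\end{definition}

\begin{lemma}\label{directed}
Suppose $u\in H_n$ has an anchor. Then any two nodes of $u$ have a common lower bound that is an anchor of $u$, and $u$ is join-irreducible.
\end{lemma}
\begin{proof}
Let $\gamma$ be an anchor and let $\alpha,\beta\in u$. The set $\up\alpha\cup\up\beta\cup\up\gamma$ is $\up\delta$ or $\delta^+$ for some $\delta\in u$, so $\delta\leq\alpha,\beta,\gamma$. Every upset containing $\delta$ contains $\gamma$, so $\delta$ is an anchor. If $a,b\subsetneq u$ are upsets, choosing $\alpha\notin a$ and $\beta\notin b$ gives $\delta\in u-(a\cup b)$.
\end{proof}

Anchors come from the familiar device of adding a root to a Kripke model. The next lemma and its first corollary adapt \cite[Lemma~6, Corollary~8]{oconnor}.

\begin{lemma}\label{types}
Let $\Sigma\supseteq V_n$ be a finite set of formulas closed under subformulas. Then each node $\gamma$ is an anchor of
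\[
t(\gamma)=k\Bigl(\bigwedge\{\sigma\in\Sigma\mid\gamma\Vdash\sigma\}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $S$ be a finite upset with $\gamma\in S\subseteq t(\gamma)$. All nodes of $t(\gamma)$ force the variables in $w(\gamma)$, and those that are $\leq\gamma$ force no other variables. So if $S$ is a cone, Property~\ref{nodes} allows no $\alpha\in t(\gamma)$ with $\alpha^+=S$. If $S$ is not a cone, the only candidate is the unique node $\alpha$ with $\alpha^+=S$ and $w(\alpha)=w(\gamma)$.

To see that $\alpha\in t(\gamma)$, we check by induction on $\sigma\in\Sigma$ that $\gamma\Vdash\sigma$ implies $\alpha\Vdash\sigma$. Variables, constants, conjunctions and disjunctions are immediate. Suppose $\gamma\Vdash\phi\rightarrow\psi$. The nodes of $\alpha^+$ force $\phi\rightarrow\psi$, as they lie in $t(\gamma)$. If $\alpha$ itself forces $\phi$, then $\gamma$ forces $\phi$ and hence $\psi$, so $\alpha\Vdash\psi$ by induction. Therefore $\alpha\Vdash\phi\rightarrow\psi$.
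\end{proof}

\begin{corollary}\label{finite}
Every join-irreducible has an anchor. Every finite $A\subseteq J_n$ lies in a finite $T\subseteq J_n$ such that the intersection of any two members of $T$ is a union of members of $T$.
\end{corollary}
\begin{proof}
Choose $\Sigma$ to include a formula for each member of $A$, and let $T=\{t(\gamma)\mid\gamma\in K_n\}$. This set is finite, and its members have anchors, so $T\subseteq J_n$. If $a$ is defined by a conjunction of members of $\Sigma$, then $a=\bigcup_{\gamma\in a}t(\gamma)$. This applies to the intersection of two members of $T$. It also applies to each $a\in A$, and then $a\in T$ by join-irreducibility. In particular $a$ has an anchor.
\end{proof}

\begin{corollary}\label{top}
$\top\in J_{3,n}$.
\end{corollary}
\begin{proof}
Take $\Sigma=V_n$. Nodes $\gamma$ with $w(\gamma)=\emptyset$ and $w(\gamma)=\{x_1\}$ show that $\top$ and its proper subset $k(x_1)$ have anchors, so both are join-irreducible. Since $H_1$ is infinite~\cite{nishimura}, there are infinitely many inequivalent formulas $\theta(x_2)$. The formulas $x_1\wedge\theta(x_2)$ are still inequivalent, as one sees by substituting $\top$ for $x_1$. So $k(x_1)$ is infinite.
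\end{proof}

\section{$J_{2,n}$}

\begin{proposition}\label{j2}
If $u\in J_{3,n}$, $y\in H_n$ and $u\not\subseteq y$, then infinitely many $r\in J_{2,n}$ satisfy $r\subseteq u$ and $r\not\subseteq y$. In particular, each member of $J_{3,n}$ contains a member of $J_{2,n}$, and $J_{2,n}$ is an antichain of cardinality $\aleph_0$.
\end{proposition}

The proposition rests on the following construction. The set it produces is a Rieger--Nishimura ladder hung from a finite upset, like the sets $A_{\alpha,\beta,\gamma}$ of~\cite{oconnor}.

\begin{lemma}\label{ladder}
Each node of an infinite join-irreducible $u$ belongs to some $r\in J_{2,n}$ with $r\subseteq u$.
\end{lemma}
\begin{proof}
By Corollary~\ref{finite} and Lemma~\ref{directed}, there is an anchor $\gamma$ of $u$ at or below the given node. Let $\alpha_1\in u$ be a common lower bound of $\gamma$ and some node of $u-\up\gamma$, so that $\alpha_1<\gamma$. Let $\alpha_0$ be maximal in $u-\up\alpha_1$, so that $\alpha_0^+\subseteq\up\alpha_1$. Since $\gamma$ is an anchor, $\alpha_0^+$ can be neither the cone $\up\alpha_1$ nor $\alpha_1^+$. Hence the following holds for $i=0$:
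\begin{equation}\label{rung}
\alpha_i^+\subsetneq\alpha_{i+1}^+,\qquad
\alpha_i\notin\alpha_{i+1}^+,\qquad
\gamma\in\alpha_{i+1}^+.
\end{equation}

Suppose $\alpha_i,\alpha_{i+1}\in u$ satisfy~\eqref{rung}. Neither of the upsets $\alpha_{i+1}^+$ and $\up\alpha_i$ contains the other, so their union $\alpha_{i+1}^+\cup\{\alpha_i\}$ is not a cone. It contains $\gamma$, so there is a node $\alpha_{i+2}\in u$ with
\[
\alpha_{i+2}^+=\alpha_{i+1}^+\cup\{\alpha_i\}.
\]
As $\alpha_{i+1}\neq\alpha_i$, condition~\eqref{rung} now holds for $i+1$. We obtain distinct nodes $\alpha_0,\alpha_1,\ldots$ with
\begin{equation}\label{successors}
\alpha_i^+=\alpha_1^+\cup\{\alpha_j\mid j\leq i-2\}\qquad(i\geq 1).
\end{equation}

Put $r=\alpha_1^+\cup\{\alpha_0,\alpha_1,\ldots\}$. This is an infinite upset with $\gamma\in r\subseteq u$, so it contains the given node. An infinite upset contained in $r$ contains $\alpha_i$ for arbitrarily large $i$, and so equals $r$ by~\eqref{successors}. Hence if $r$ belongs to $H_n$, it is a minimal infinite join-irreducible. We finish by showing that
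\begin{equation}\label{formula}
r=u\cap\bigl(N(\alpha_1)\rightarrow\alpha_4^+\bigr).
\end{equation}

A node of $r-\alpha_4^+$ is some $\alpha_i$ with $i\geq 3$, and is therefore below $\alpha_1$. So $r\cap N(\alpha_1)\subseteq\alpha_4^+$, and $r$ is contained in the right side of~\eqref{formula}. If the inclusion is proper, let $\delta$ be maximal in the difference, so that $\delta^+\subseteq r$. Since $\delta\notin\alpha_4^+$, we have $\delta\notin N(\alpha_1)$, and so $\delta<\alpha_1$. Let $i\geq 1$ be greatest with $\alpha_i\in\delta^+$. By~\eqref{successors},
\[
\up\alpha_i\subseteq\delta^+\subseteq\up\alpha_i\cup\{\alpha_{i-1}\}=\alpha_{i+2}^+.
\]
Thus $\delta^+$ is $\up\alpha_i$ or $\alpha_{i+2}^+$. As $\delta^+$ contains the anchor $\gamma$, the first is impossible and the second gives $\delta=\alpha_{i+2}\in r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{j2}]
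Suppose $r_1,\ldots,r_m$, with $m\geq 0$, are the only such $r$. Lemma~\ref{ladder} gives $u\subseteq y\cup r_1\cup\cdots\cup r_m$. By primeness $u$ equals some $r_i$, contrary to $u\in J_{3,n}$.

Taking $y=\bot$, we find infinitely many members of $J_{2,n}$ below each member of $J_{3,n}$, and $J_{3,n}$ is nonempty by Corollary~\ref{top}. Finally, $H_n$ is countable, and the minimal elements of any poset form an antichain.
\end{proof}

\section{$J_{3,n}$}

We first restate the bqsl notions without mention of maximal lower bounds. In a poset $P$ with least element $\bot$, call a subset $A$ \emph{closed} if $\bot\in A$ and
\[
\text{whenever $a,b\in A$, $p\in P$ and $p\leq a,b$, some $c\in A$ has $p\leq c\leq a,b$.}
\]
If $A$ is closed, then any $a,b\in A$ have the same maximal lower bounds in $A$ as in $P$. It follows from the definitions that the closed subsets of a bqsl are its sub-bqsls, and that the embeddings of bqsls are the order-embeddings with closed image. Also, if every finite subset of $P$ lies in a finite closed one, then $P$ is a locally finite bqsl.

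The next lemma is the standard Fra\"iss\'e criterion; its first step is \cite[Lemma~19]{oconnor}.

\begin{lemma}\label{fraisse}
Let $P$ be a countable locally finite bqsl. Suppose that whenever $A$ is closed in a finite bqsl $B$ and $|B-A|=1$, each embedding of $A$ in $P$ extends to an embedding of $B$. Then $P\cong Q$.
\end{lemma}
\begin{proof}
Let $A$ be any proper closed subset of a finite bqsl $B$, and let $q$ be minimal in $B-A$. Then $A\cup\{q\}$ is closed, because it contains everything below $q$. By induction, the hypothesis therefore holds with no restriction on $|B-A|$.

A countable locally finite bqsl is the union of a chain of finite closed subsets starting from $\{\bot\}$. Extending an embedding along this chain shows that $P$ is universal. An isomorphism between finite closed subsets of $P$ can be extended to another whose domain, or range, includes any given element. Going back and forth shows that $P$ is homogeneous.
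\end{proof}

One construction supplies all the one-point extensions.

\begin{lemma}\label{between}
Let $u\in J_{3,n}$ and $\ell,y\in H_n$, with $\ell\subseteq u\cap y$ and $u\not\subseteq y$. There is a $v\in J_{3,n}$ such that $\ell\subseteq v\subsetneq u$, $v\not\subseteq y$, and every member of $J_{3,n}$ contained in $v\cap y$ is contained in $\ell$.
\end{lemma}
\begin{proof}
By Proposition~\ref{j2}, choose distinct $r,s\in J_{2,n}$ that are contained in $u$ and not in $y$. We will put $r$ inside $v$ and keep $s$ from being inside $v$. Let $z=y\cup r\cup s$. By primeness $u\not\subseteq z$, so by Lemma~\ref{directed} some anchor $\gamma$ of $u$ lies outside the upset $z$. Define
\[
v=u\cap\bigl(z\rightarrow(\ell\cup r\cup\up\gamma)\bigr).
\]
Then
\begin{equation}\label{sandwich}
v\cap z\ \subseteq\ \ell\cup r\cup\up\gamma\ \subseteq\ v\ \subseteq\ u.
\end{equation}

Suppose $\alpha\in u$ and $\gamma\in\alpha^+\subseteq v$. Then $\alpha\notin z$, and the implication defining $v$ holds throughout $\alpha^+$, so $\alpha\in v$. Hence $\gamma$ is an anchor of $v$ as well, and $v$ is join-irreducible. Since $\gamma\in v-z$, we have $v\not\subseteq y$ and $v\supsetneq r$. The latter puts $v$ in $J_{3,n}$.

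An infinite join-irreducible $p\neq r$ is contained in neither $r$ nor $\up\gamma$. So if $p\subseteq v\cap z$, then $p\subseteq\ell$ by~\eqref{sandwich} and primeness. This proves the last assertion. Since $s\subseteq z$ and $s\not\subseteq\ell$, it also shows that $s\not\subseteq v$, and so $v\neq u$.
\end{proof}

\begin{proposition}\label{j3}
$J_{3,n}\cong Q'$.
\end{proposition}
\begin{proof}
By Corollary~\ref{top}, it is enough to show that the countable poset
\[
P=(J_{3,n}-\{\top\})\cup\{\bot\}
\]
satisfies the hypotheses of Lemma~\ref{fraisse}.

Given finitely many members of $P-\{\bot\}$, let $T$ contain them and be as in Corollary~\ref{finite}. The finite set $(T\cap P)\cup\{\bot\}$ is closed in $P$. Indeed, if $a,b\in T\cap P$, $p\in P-\{\bot\}$ and $p\subseteq a\cap b$, then primeness gives $c\in T$ with $p\subseteq c\subseteq a\cap b$. Here $c\in J_{3,n}$ because $c\supseteq p$, and $c\neq\top$ because $c\subseteq a$. So $P$ is a locally finite bqsl.

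Now let $A$ be closed in a finite bqsl $B$, with $B-A=\{q\}$, and let an embedding of $A$ in $P$ be given. Identify $A$ with its image, which is closed in $P$. Since $A$ is closed in $B$, the finite set $\{a\in A\mid a>q\}$ is empty or downward directed. Let $u$ be $\top$ in the first case and the least element of this set in the second, so that $u\in J_{3,n}$. Put
\[
\ell=\bigcup\{a\in A\mid a<q\},\qquad
y=\bigcup\{a\in A\mid a\not>q\}.
\]
Then $\ell\subseteq u\cap y$. Any $a\in A$ containing $u$ satisfies $a>q$, so $u\not\subseteq y$ by primeness. Take $v$ from Lemma~\ref{between}; as $v\subsetneq u$, it belongs to $P$. By the last assertion of that lemma and primeness,
\begin{equation}\label{trace}
\text{if $p\in P$ and $p\subseteq v\cap y$, then $p\subseteq b$ for some $b\in A$ with $b<q$.}
\end{equation}
(For $p=\bot$, take $b=\bot$.) We claim that $q\mapsto v$ extends the given embedding to $B$.

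Let $a\in A$. If $a>q$, then $v\subsetneq u\subseteq a$. Otherwise $a\subseteq y$, and so $v\not\subseteq a$. Thus $v\notin A$, and $v\subseteq a$ exactly when $q<a$. If $a<q$, then $a\subseteq\ell\subseteq v$. Conversely, if $a\subseteq v$, then $a\not>q$, so $a\subseteq v\cap y$ and~\eqref{trace} gives $a<q$. The extension is therefore an order-embedding.

It remains to see that $A\cup\{v\}$ is closed in $P$. Let $a\in A$, $p\in P$ and $p\subseteq v\cap a$. We need $c\in A\cup\{v\}$ with $p\subseteq c\subseteq v\cap a$. If $a>q$, take $c=v$. Otherwise $a\subseteq y$, and~\eqref{trace} gives $b\in A$ with $p\subseteq b\subseteq v$. Since $A$ is closed in $P$, some $c\in A$ satisfies $p\subseteq c\subseteq b\cap a\subseteq v\cap a$.
\end{proof}

\end{document}
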